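\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\title{Largeness and the Extrinsic Primitive Torsion Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $G_{r,k}$ for the quotient of the free group of rank $r$ by the $k$th powers of its primitive elements. Bou-Rabee and Hooper proved that $G_{2,k}$ is infinite exactly when $k\geq 4$, and conjectured that $G_{2,5}$ is virtually solvable. We prove that $G_{r,k}$ is large if and only if $r=2$ and $k\geq 5$. This disproves the conjecture and answers every part of their problem in rank two. For $r\geq 3$ we also show that all virtually solvable quotients of $G_{r,k}$ are finite when $k$ is prime or $k\leq 7$.
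\end{abstract}

\maketitle

\subsection*{Keywords}
Burnside problem, primitive elements, large groups, triangle groups

\section{Introduction}

An element of the free group $F_r$ is \emph{primitive} if it belongs to a free basis. The $k$th powers of the primitive elements generate a characteristic subgroup $P_{r,k}$, and we set $G_{r,k}=F_r/P_{r,k}$. Bou-Rabee and Hooper \cite{BH} posed the following variants of the Burnside problem.

\begin{ques}[The Extrinsic Primitive Torsion Problems]\label{q}
For which $r$ and $k$ is every quotient of $G_{r,k}$
\begin{enumerate}
\item[(a)] finite?
\item[(b)] virtually nilpotent?
\item[(c)] virtually solvable?
\item[(d)] finitely presented?
\end{enumerate}
Do the answers change if only residually finite quotients are considered?
\end{ques}

Their main results are that $G_{2,k}$ is finite if and only if $k\leq 3$, and that $G_{2,4}$ is virtually nilpotent. For $k\geq 5$ they prove infiniteness by constructing virtually abelian quotients, and they conjecture that $G_{2,5}$ is virtually solvable. As they point out, this would make the free Burnside group $B(2,5)$ finite.

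A group is \emph{large} if some subgroup of finite index maps onto a non-abelian free group. We decide largeness for every rank and every exponent.

\begin{thm}\label{thm:large}
The group $G_{r,k}$ is large if and only if $r=2$ and $k\geq 5$. For each $k\geq 5$, a normal subgroup of index at most $k$ in $G_{2,k}$ maps onto a hyperbolic triangle group.
\end{thm}

\begin{cor}\label{cor:answers}
Let $r=2$. Question \ref{q}(a) has a positive answer if and only if $k\leq 3$. Each of (b), (c) and (d) has a positive answer if and only if $k\leq 4$. The answers are the same for residually finite quotients and for linear quotients.
\end{cor}

The quotient that refutes the conjecture is easy to write down. Let
$$\Delta=\langle X,Y \mid X^5,\ Y^5,\ (XY^{-1})^5\rangle .$$
Send one generator of $F_2$ to the cyclic shift in the wreath product $\Delta\wr \Z/5$, and send the other to
\begin{equation}\label{eq:example}
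(1,\ X,\ Y,\ Y^{-1},\ X^{-1})\in\Delta^5 .
\end{equation}
Then the fifth power of every primitive element maps to the identity.

In higher rank, even the virtually abelian quotients of \cite{BH} may have no counterpart.

\begin{thm}\label{thm:finite}
Let $r\geq 3$, and suppose that $k$ is prime or that $k\leq 7$. Then every finite index subgroup of $G_{r,k}$ has finite abelianization. Consequently every virtually solvable quotient of $G_{r,k}$ is finite.
\end{thm}

The bound $7$ cannot be replaced by $8$; see Remark \ref{rem:eight}. The table below collects these statements. Its first two rows are from \cite{BH}.

\begin{center}
\medskip
\begin{tabular}{lll}
\toprule
Rank & Exponent & The group $G_{r,k}$\\
\midrule
$r=2$ & $k\leq 3$ & Finite.\\
$r=2$ & $k=4$ & Infinite and virtually nilpotent.\\
$r=2$ & $k\geq 5$ & Large.\\
$r\geq 3$ & any $k$ & Not large.\\
$r\geq 3$ & $k$ prime or $k\leq 7$ & No infinite virtually solvable quotient.\\
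\bottomrule
\end{tabular}
\medskip
\end{center}

We do not determine when $G_{r,k}$ itself is finite for $r\geq 3$. It maps onto $B(r,k)$, so it is infinite for large $k$, and its finiteness for $k=5$ would imply that of $B(r,5)$.

Infinite linear quotients of $G_{r,k}$ for suitable large $k$ come from work of Koberda and Santharoubane \cite{KS} and of Malestein and Putman \cite{MP}. The latter use finite covers whose homology is not spanned by lifts of primitive elements, a subject begun by Farb and Hensel \cite{FH}. Theorem \ref{thm:finite} shows that for $r\geq 3$ the primitive elements cannot all have order dividing one prime in the deck group of such a cover. Coulon, Sisto and Wilton \cite{CSW} study the analogous quotients of closed surface groups. Avni and Gelander \cite{AG} prove a theorem which implies that proper free factors have virtually solvable image in any linear representation of $G_{r,k}$.

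The work closest to our rank two result concerns braid groups. Dlugie \cite{Dl} identifies $G_{2,k}$ with the kernel of a map between Coxeter's truncated braid groups on four and three strands. For a few values of $k$, including $5$, the four strand group maps onto a complex hyperbolic lattice studied by Livn\'e \cite{Li}, which gives another route to the failure of the conjecture. Forgetting marked points on a sphere is a known way of mapping such lattices onto triangle groups; see Deraux \cite{De}. Our construction also forgets marked points, but it uses no lattices and applies to every $k\geq 5$. In higher rank, the main outside input is a theorem of Boggi, Putman and Salter \cite{BPS}.

\subsection*{Outline of article}
In \S\ref{sect:two} we map a cyclic cover of the punctured torus to a sphere with three punctures. This gives the rank two part of Theorem \ref{thm:large}, and Corollary \ref{cor:answers}.

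In \S\ref{sect:cocycles} we study cocycles of $G_{r,k}$ for $r\geq 3$ by comparing their restrictions to free factors of rank two, and we complete the proof of Theorem \ref{thm:large}.

In \S\ref{sect:characters} we prove Theorem \ref{thm:finite} by averaging characters over primitive elements.

Appendix \ref{appendix} gives a consequence for flows on square-tiled surfaces.

\section{Triangle groups and \texorpdfstring{$G_{2,k}$}{G(2,k)}}\label{sect:two}

If $k'$ divides $k$, then $G_{2,k}$ maps onto $G_{2,k'}$. For $k\geq 5$, the least divisor of $k$ that is at least $5$ is either a prime or one of $6$, $8$, $9$. In the next two subsections we therefore assume that
\begin{equation}\label{eq:minimal}
k \text{ is a prime with } k\geq 5, \quad\text{or}\quad k\in\{6,8,9\}.
\end{equation}

\subsection{A map to the sphere}
Let $L=(\frac12,0)+\Z^2$, and note that $L=-L$. Identify $F_2=\langle a,b\rangle$ with the fundamental group of the punctured torus $(\R^2\smallsetminus L)/\Z^2$, with $a$ horizontal and $b$ vertical. By a theorem of Nielsen, a primitive element with abelianization $(m,n)$ is freely homotopic to a closed straight line of direction $(m,n)$ that misses the puncture; here $\gcd(m,n)=1$. See \cite[\S2.1 and Appendix A]{BH}.

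Let $K$ be the kernel of the map $F_2\to\Z/k$ given by $a\mapsto 1$ and $b\mapsto 0$. It contains $P_{2,k}$. Put
$$\Lambda=k\Z\oplus\Z,\qquad E=\R^2/\Lambda,\qquad E^\circ=(\R^2\smallsetminus L)/\Lambda ,$$
so that $K=\pi_1(E^\circ)$. The quotient of $E$ by $z\mapsto -z$ is a sphere $S$. The quotient map $\wp:E\to S$ is a double cover, branched at the four points fixed by this involution. Set
$$t_1=\tfrac12,\qquad t_2=\tfrac32,\qquad t_3=\tfrac52,\qquad s_i=\wp(t_i,0).$$
The points $s_i$ are distinct because $k\geq 5$. Their preimages are punctures of $E^\circ$, so $\wp$ maps $E^\circ$ into $S^\circ=S\smallsetminus\{s_1,s_2,s_3\}$. We obtain a homomorphism
$$\wp_*:K\to\pi_1(S^\circ)=\langle c_1,c_2,c_3\mid c_1c_2c_3\rangle,$$
where $c_i$ is a loop around $s_i$.

\begin{lemma}\label{lem:onto}
The homomorphism $\wp_*$ is onto.
\end{lemma}

\begin{proof}
Remove $\wp(L)$ and the four branch values from $S$, and call the result $S_0$. Then $\pi_1(S_0)$ maps onto $\pi_1(S^\circ)$, and the loops that lift to $E^\circ$ form a subgroup of index two in $\pi_1(S_0)$. A small loop around the branch value $\wp(0,\frac12)$ lies outside this subgroup and is trivial in $S^\circ$. Hence the subgroup also maps onto $\pi_1(S^\circ)$.
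\end{proof}

\subsection{Images of primitive elements}
Write $\|t\|_d$ for the distance from $t\in\R$ to $d\Z$.

\begin{lemma}\label{lem:image}
Let $g\in F_2$ be primitive with abelianization $(m,n)$, and let $d=\gcd(k,m)$. Then either $\wp_*(g^k)=1$, or $\wp_*(g^k)$ is conjugate to $c_i^{\pm d}$ for an index $i$ such that
\begin{equation}\label{eq:isolated}
\|nt_i\|_d\neq\|nt_j\|_d\quad\text{for both } j\neq i .
\end{equation}
\end{lemma}

\begin{proof}
A line $s\mapsto z+s(m,n)$ in $E$ first closes up at $s=k/d$. Lifting the free homotopy from $g$ to a straight line, we see that $g^k$ is freely homotopic in $E^\circ$ to $\gamma^d$, where $\gamma$ is a simple closed line of direction $(m,n)$.

The linear form $h(u,v)=nu-mv$ maps $\Lambda$ onto $\gcd(nk,m)\Z=d\Z$. It thus induces a map $E\to\R/d\Z$ whose fibers are the closed lines of direction $(m,n)$. Since $h$ is odd, $\|h\|_d$ descends to a continuous function
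$$\bar h:S\to[0,d/2],\qquad\text{with}\quad \bar h(s_i)=\|nt_i\|_d .$$
After translating $\gamma$ slightly, we may assume that the value $c$ of $\|h\|_d$ on $\gamma$ satisfies $0<c<d/2$. Then $\gamma$ is disjoint from $-\gamma$, and $\wp$ maps it homeomorphically onto $\bar h^{-1}(c)$. So $\wp(\gamma)$ is a simple closed curve in $S^\circ$, and the two disks it bounds in $S$ are $\{\bar h<c\}$ and $\{\bar h>c\}$.

One of these disks contains at most one of the points $s_i$. If it contains none, then $\wp(\gamma)$ is trivial in $S^\circ$. If it contains only $s_i$, then $\wp(\gamma)$ is conjugate to $c_i^{\pm1}$ and \eqref{eq:isolated} holds.
\end{proof}

Define the triangle group
$$\Delta_k=\langle c_1,c_2,c_3\mid c_1^{n_1},\ c_2^{n_2},\ c_3^{n_3},\ c_1c_2c_3\rangle$$
by the following table.

\begin{center}
\medskip
\begin{tabular}{lll}
\toprule
$k$ & $(n_1,n_2,n_3)$ & $\sum 1/n_i$\\
\midrule
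prime, $k\geq 5$ & $(k,k,k)$ & $3/k$\\
$6$ & $(6,3,6)$ & $2/3$\\
$8$ & $(4,8,8)$ & $1/2$\\
$9$ & $(9,3,9)$ & $5/9$\\
\bottomrule
\end{tabular}
\medskip
\end{center}

\noindent Each entry of the last column is less than $1$, so $\Delta_k$ is hyperbolic.

\begin{prop}\label{prop:triangle}
For $k$ as in \eqref{eq:minimal}, the map $\wp_*$ induces a surjection $K/P_{2,k}\to\Delta_k$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:onto}, it is enough to show that $\wp_*(g^k)$ is trivial in $\Delta_k$ for each primitive $g$. We use the notation of Lemma \ref{lem:image}. By \eqref{eq:minimal}, either $d\leq 4$ or $d=k$.

If $d=1$, the numbers $nt_i$ differ by integers, so no index satisfies \eqref{eq:isolated}.

If $d=2$, then $m$ is even and $n$ is odd. Thus $\|nt_i\|_2=\frac12$ for all $i$, and again no index satisfies \eqref{eq:isolated}.

If $d=3$, then $k$ is $6$ or $9$. Since $t_1+t_3=3$, only $i=2$ can satisfy \eqref{eq:isolated}, and $c_2^3=1$ in $\Delta_k$.

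If $d=4$, then $k=8$. Since $t_2+t_3=4$, only $i=1$ can satisfy \eqref{eq:isolated}, and $c_1^4=1$ in $\Delta_8$.

If $d=k$, then $c_i^d=1$ in $\Delta_k$ for every $i$.
\end{proof}

\begin{rem}
Formula \eqref{eq:example} is the algebraic form of this construction for $k=5$. It can be verified independently against the twelve normal generators of $P_{2,5}$ listed in \cite[\S2]{BH}. For example, the coordinates of $(ab^e)^5$ and $(a^2b^e)^5$ are conjugate to $X^eY^eY^{-e}X^{-e}$ and $Y^eX^{-e}X^eY^{-e}$, respectively. The coordinates of $a^3ba^2b$ are $1$, $Y^{\pm1}$ and $(XY^{-1})^{\pm1}$.
\end{rem}

\subsection{The answers in rank two}

\begin{proof}[Proof of Theorem \ref{thm:large} for $r\leq 2$]
The group $G_{1,k}$ is finite, and $G_{2,k}$ is virtually nilpotent for $k\leq 4$ by \cite{BH}. These groups are not large.

Let $k\geq 5$, and let $k'$ be a divisor of $k$ satisfying \eqref{eq:minimal}. By Proposition \ref{prop:triangle}, a normal subgroup of index $k'$ in $G_{2,k}$ maps onto $\Delta_{k'}$. A hyperbolic triangle group contains, with finite index, the fundamental group of a closed orientable surface of genus at least two. That group maps onto $F_2$.
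\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:answers}]
For $k\leq 4$ the claims follow from \cite{BH}, where $G_{2,4}$ is also shown to be linear. Here we use that finitely generated virtually nilpotent groups are finitely presented.

Let $k\geq 5$. Choose a normal subgroup $N$ of finite index in $G_{2,k}$ that maps onto $F_2$. Embed $F_2$ in $\SL(2,\Z)$, and induce the resulting representation of $N$ to $G_{2,k}$. Its image is a linear group that is not virtually solvable. This answers (a), (b) and (c).

For (d), map $F_2$ onto $\Z\wr\Z\subset\GL(2,\R)$ instead, and induce again. The image $\bar N$ of $N$ in the induced representation is a finitely generated metabelian group that maps onto $\Z\wr\Z$. Every normal subgroup of $\bar N$ is finitely normally generated \cite{Ha}, while $\Z\wr\Z$ is not finitely presented \cite{Ba}. So $\bar N$ is not finitely presented. Neither is the image of $G_{2,k}$, which contains $\bar N$ with finite index.

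Finally, finitely generated linear groups are residually finite.
\end{proof}

\section{Cocycles in rank at least three}\label{sect:cocycles}

By a \emph{finite representation} we mean a finite dimensional complex representation with finite image. We always equip it with an invariant Hermitian inner product. Call a finite representation $V$ of $G_{r,k}$ \emph{primitively free} if no primitive element fixes a non-zero vector. Equivalently, the operator
$$N_g=1+g+\dots+g^{k-1}$$
vanishes on $V$ for every primitive $g$. Such representations were used in \cite{FH,MP} to produce cohomology. We will need to know that for $r\geq 3$ no other irreducible finite representation does so.

In this section $r\geq 3$, $F=F_r$ and $G=G_{r,k}$.

\subsection{Free factors of rank two}
Boggi, Putman and Salter proved that the first rational homology of a finite cover of an oriented punctured surface of finite type is spanned by loops that project into embedded pairs of pants \cite[Theorem D and the remark following it]{BPS}. We use this in the following form.

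\begin{lemma}\label{lem:pants}
If $K\subset F$ has finite index, then $H_1(K;\Q)$ is spanned by the images of the subgroups $K\cap H$, where $H$ ranges over the free factors of $F$ of rank two.
\end{lemma}

\begin{proof}
Identify $F$ with the fundamental group of the plane with $r$ punctures. The two inner boundary curves of an embedded pair of pants bound disjoint disks, containing say $i$ and $j$ punctures. In a suitable basis of $F$, the image of the fundamental group of the pair of pants is generated by $x_1\cdots x_i$ and $x_{i+1}\cdots x_{i+j}$. So this image, and each of its conjugates, lies in a free factor of rank two. Now apply the quoted theorem.
\end{proof}

Fix a finite representation $V$ of $G$, and let $K$ be the kernel of the action of $F$ on $V$. Let $Z$ be the space of cocycles of $G$ with values in $V$. These are the maps $c:F\to V$ that satisfy $c(fg)=c(f)+fc(g)$ and vanish on $P_{r,k}$. The restriction of $c$ to $K$ is a homomorphism, and $c(fwf^{-1})=fc(w)$ for $w\in K$. Hence, for a free factor $H$ of rank two, the subspace
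$$T_H=\operatorname{span}\{c(w): c\in Z,\ w\in K\cap H\}$$
is $H$-invariant.

\begin{lemma}\label{lem:local}
Let $x,y,z$ be distinct members of a basis of $F$. Set $H=\langle y,z\rangle$ and $H'=\langle x,y\rangle$. Then:
\begin{enumerate}
\item $T_H=(y-1)T_H+(z-1)T_H$.
\item $N_xT_H=0$.
\item $(y-1)T_H=(y-1)T_{H'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in Z$, the orthogonal projection of $c|_H$ to the fixed space $V^H$ is a homomorphism. It kills $y^k$ and $z^k$, so it is zero. Thus $T_H$ contains no non-zero $H$-fixed vector. The orthogonal complement in $T_H$ of the right side of (1) consists of such fixed vectors, which proves (1).

For $t\in V$, let $D_t$ be the cocycle on $F$ that takes the value $t$ at $x$ and vanishes on the rest of the basis. Given $w\in K\cap H$, let $\alpha$ be the automorphism that sends $x$ to $wx$ and fixes the rest of the basis. It preserves $P_{r,k}$ and acts trivially on $F/K$. So for $c\in Z$ we have $c\circ\alpha\in Z$, and $c\circ\alpha-c=D_{c(w)}$. It follows that
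$$D_t\in Z\quad\text{for all } t\in T_H .$$
In particular $N_xt=D_t(x^k)=0$, which is (2).

Now let $t\in(y-1)T_H$, and let $\bar t$ be its image in the unitary $H'$-module $V/T_{H'}$. Modulo $T_{H'}$, the cocycle $D_t|_{H'}$ vanishes on $K\cap H'$. It is therefore a cocycle of a finite group, and so a coboundary. Thus there is $e\in V/T_{H'}$ with
$$xe=e+\bar t\quad\text{and}\quad ye=e .$$
Since $\bar t$ is in the image of $y-1$, it is orthogonal to $e$. Then $\|e\|^2=\|xe\|^2=\|e\|^2+\|\bar t\|^2$, so $\bar t=0$.

We have shown that $(y-1)T_H\subset T_{H'}$. As $y$ is diagonalizable,
$$(y-1)T_H=(y-1)^2T_H\subset(y-1)T_{H'} .$$
Exchanging $x$ and $z$ gives the reverse inclusion.
\end{proof}

\begin{prop}\label{prop:cohomology}
Let $r\geq 3$. If $V$ is an irreducible finite representation of $G$ with $H^1(G,V)\neq0$, then $V$ is primitively free.
\end{prop}

\begin{proof}
Given a basis $x_1,\dots,x_r$, write $T_{ij}=T_{\langle x_i,x_j\rangle}$. By Lemma \ref{lem:local}(3), the space $S_i=(x_i-1)T_{ij}$ does not depend on $j\neq i$. By (1), $T_{ij}=S_i+S_j$. Set $U=S_1+\dots+S_r$.

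For each $i$ we have $U=\sum_{j\neq i}T_{ij}$, so $U$ is invariant under $x_i$. Hence $U=0$ or $U=V$. Moreover $N_{x_i}U=0$. Indeed, $N_{x_i}(x_i-1)=0$, and for $j\neq i$ we may choose $l\notin\{i,j\}$ and apply (2) to $S_j\subset T_{jl}$.

The space $U$ does not depend on the basis. Permuting or inverting basis elements does not change it. Since $r\geq3$, we can write
$$U=T_{12}+\sum_{2\leq i<j}T_{ij},$$
and none of the free factors appearing here changes when $x_1$ is replaced by $x_1x_2$. These Nielsen moves connect any two bases.

If $U=V$, it follows that $N_g=0$ for every primitive $g$, as required. If $U=0$, then $T_H=0$ for every free factor $H$ of rank two. By Lemma \ref{lem:pants}, every $c\in Z$ then vanishes on $K$. So $c$ is a cocycle of the finite group $F/K$, and hence a coboundary. This contradicts $H^1(G,V)\neq 0$.
\end{proof}

\subsection{Failure of largeness}
We use two classical facts about a finitely generated free group $\Phi$. An automorphism of $\Phi$ that preserves every conjugacy class is inner \cite{Gr}. For each prime $q$, non-conjugate elements of $\Phi$ have non-conjugate images in some finite $q$-group quotient \cite[Proposition I.4.8]{LS}.

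\begin{proof}[Proof of Theorem \ref{thm:large} for $r\geq 3$]
Suppose $G$ is large. Then some normal subgroup $N$ of finite index admits a surjection $\phi$ onto a non-abelian free group $\Phi$ of finite rank. We will construct a representation that violates Proposition \ref{prop:cohomology}.

For $t\in G$, define $\phi^t:N\to\Phi$ by $\phi^t(w)=\phi(twt^{-1})$. Let $I\supset N$ be the subgroup of those $t$ for which $\phi^t=u\phi u^{-1}$ for some $u\in\Phi$. Since $\Phi$ has trivial center, $u$ is unique. The assignment $t\mapsto u$ is then a homomorphism $\hat\phi:I\to\Phi$ extending $\phi$.

Let $t_1,\dots,t_s$ represent the cosets of $N$ outside $I$. For each $j$ there is $w_j\in N$ such that $\phi(w_j)$ and $\phi^{t_j}(w_j)$ are not conjugate. For otherwise the surjections $\phi$ and $\phi^{t_j}$ would have the same kernel and would differ by a class-preserving automorphism, forcing $t_j\in I$.

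Choose distinct primes $q_1,\dots,q_s$. For each $j$, choose an irreducible representation $\psi_j$ of a finite $q_j$-group quotient of $\Phi$ whose character separates $\phi(w_j)$ from $\phi^{t_j}(w_j)$. The tensor product $\psi=\psi_1\otimes\dots\otimes\psi_s$ is an irreducible representation of $\Phi$. (If $s=0$, take the trivial representation.)

The representations $\psi\phi$ and $\psi\phi^{t_j}$ factor through a common finite nilpotent quotient of $N$. On its Sylow $q_j$-subgroup they are multiples of the inequivalent irreducible representations $\psi_j\phi$ and $\psi_j\phi^{t_j}$. So they are inequivalent, and the inertia group of $\psi\phi$ in $G$ is exactly $I$. By Clifford's theorem, the finite representation
$$V=\Ind_I^G(\psi\hat\phi)$$
is irreducible.

Shapiro's lemma gives $H^1(G,V)=H^1(I,\psi\hat\phi)$. By inflation this contains $H^1(\Phi,\psi)$, which has dimension at least $(\operatorname{rank}\Phi-1)\dim\psi>0$.

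On the other hand, a primitive element $g$ has finite order in $G$. Since $\Phi$ is torsion-free, $\hat\phi$ is trivial on $\langle g\rangle\cap I$. The restriction of $V$ to $\langle g\rangle$ therefore contains the representation induced from the trivial representation of $\langle g\rangle\cap I$. So $g$ fixes a non-zero vector, contradicting Proposition \ref{prop:cohomology}.
\end{proof}

\section{Primitively free representations}\label{sect:characters}

This section is devoted to the following statement.

\begin{prop}\label{prop:none}
Let $r\geq 3$, and suppose that $k$ is prime or that $k\leq 7$. Then $G_{r,k}$ has no non-zero primitively free representation.
\end{prop}

The case $k=1$ is trivial. By restricting to a free factor we may assume $r=3$. Suppose that $V\neq 0$ is primitively free, with character $\chi$. If $x$ and $y$ are distinct members of a basis, then every $x^iy$ is primitive, and $N_x=0$ gives
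\begin{equation}\label{eq:sum}
\sum_{i=0}^{k-1}\chi(x^iy)=0 .
\end{equation}

\subsection{Prime \texorpdfstring{$k$}{k}}
Each non-trivial $k$th root of unity has trace $-1$ from $\Q(e^{2\pi i/k})$ to $\Q$. Applying this trace to \eqref{eq:sum} gives $-k\dim V=0$, a contradiction.

\subsection{Case \texorpdfstring{$k=4$}{k=4}}
The eigenvalues of a primitive element $g$ lie in $\{-1,i,-i\}$, so $\re\chi(g)\leq0$. By \eqref{eq:sum}, equality holds for every primitive $g$. Hence $g^2=-1$ on $V$.

Let $x,y,z$ be a basis. From $x^2=y^2=(xy)^2=-1$ we get $xy=-yx$, and likewise $xz=-zx$. So $x$ commutes with $yz$, and $(xyz)^2=x^2(yz)^2=1$. This is impossible, since $xyz$ is primitive.

\subsection{Case \texorpdfstring{$k=6$}{k=6}}
Here we average over all bases. Given a finite representation of a free group $F$ with basis $x_1,\dots,x_r$, choose a characteristic subgroup $K$ of finite index that acts trivially and lies in the kernel of $F\to(\Z/2)^r$. Let $\alpha$ be uniformly distributed in the image of $\Aut(F)$ in $\Aut(F/K)$. We call $(\alpha x_1,\dots,\alpha x_r)$ a \emph{random basis} and $\alpha x_1$ a \emph{random primitive element}, and we write $\E$ for expectation.

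Expectations are unchanged if $K$ is made smaller. The distribution of a random basis is invariant under Nielsen moves, and also under applying a fixed automorphism of $F$. Let $\nu(g)$ be the number of eigenvalues of $g$ of order three, counted with multiplicity, and let $\E\nu$ be its mean over a random primitive element.

\begin{lemma}\label{lem:six}
Let $U$ be an irreducible primitively free representation of $G_{2,6}$, of dimension $d$. Then $\E\nu\geq1$. If equality holds, then $d\geq3$ and $U$ is not isomorphic to its dual.
\end{lemma}

\begin{proof}
By the Euclidean algorithm, any homomorphism from $F_2$ to a cyclic group kills a primitive element. So $d\geq 2$.

Suppose first that $\nu(g)\geq1$ for every primitive $g$. Then $\E\nu\geq 1$, with equality only if $\nu(g)=1$ for all primitive $g$. In that case $U$ is not self-dual, since $\nu$ is even in a self-dual representation. Also $\det(g)^3=(-1)^{d-1}$ for each of $g=a,b,ab$. This forces $d$ to be odd, so $d\geq 3$.

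Suppose now that $\nu(x)=0$ for some basis $x,y$, so that $x^3=-1$ on $U$. Define $\epsilon:F_2\to\{\pm1\}$ by $\epsilon(x)=1$ and $\epsilon(y)=-1$. Let $\beta$ be the automorphism $x\mapsto x$, $y\mapsto x^3y$. Then $\epsilon\circ\beta=\epsilon$, and $\beta(g)$ acts on $U$ as $\epsilon(g)g$.

If $g$ is primitive and $\epsilon(g)=-1$, it follows that $g$ has no eigenvalue $\pm1$ and that $\nu(g)+\nu(\beta g)=d$. A random primitive element satisfies $\epsilon(g)=-1$ with probability $2/3$. Therefore
$$\E\nu\geq \tfrac23\cdot\tfrac d2=\tfrac d3 .$$
If $d=3$, then $U$ is not self-dual, because $y$ has no real eigenvalue. It remains only to exclude $d=2$.

Let $d=2$. By irreducibility $x$ is not scalar. In an orthonormal basis, write $x=-\diag(\lambda,\mu)$ with $\lambda$ and $\mu$ distinct cube roots of unity, and write $y=(y_{ij})$. The eigenvalues of $(x^jy)^2$ have order three, so
$$\tr\big((x^jy)^2\big)=\lambda^{2j}y_{11}^2+2(\lambda\mu)^jy_{12}y_{21}+\mu^{2j}y_{22}^2$$
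has real part $-1$. We average over $j=0,1,2$.

If $\lambda=1$, we get $\re y_{11}^2=-1$. Then $y$ is diagonal, contradicting irreducibility. The same applies if $\mu=1$. So $\lambda\mu=1$, and we get $2\re(y_{12}y_{21})=-1$. Let $\delta=\det y$, a sixth root of unity. Unitarity gives $y_{21}=-\delta\,\overline{y_{12}}$, and hence
$$|y_{12}|^2\re\delta=\tfrac12 .$$

If $\delta=1$, each of the three matrices $(-x)^jy$ has determinant $1$ and eigenvalues of order $3$ or $6$, so has trace $\pm1$. But these three traces sum to zero, which is impossible. Otherwise $\delta$ has order six and $|y_{12}|=1$. Then the primitive element $y^3x$ is antidiagonal with determinant $-1$, so it has eigenvalue $1$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:schur}
Let a finite group $Q$ act unitarily on $V=U_1\oplus\dots\oplus U_m$, an orthogonal sum of irreducible representations. For any unitary operator $x$ on $V$,
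$$\Big|\frac1{|Q|}\sum_{h\in Q}\tr(xhxh)\Big|\leq m .$$
If equality holds, then $x$ maps each isotypic component into the isotypic component of the dual representation.
\end{lemma}

\begin{proof}
Let $d_i=\dim U_i$. Write $x_{ij}:U_j\to U_i$ for the blocks of $x$, and $h_i$ for the action of $h$ on $U_i$. Then
$$\tr(xhxh)=\sum_{i,j}\tr(x_{ij}h_jx_{ji}h_i).$$
By Schur orthogonality, the mean of the $(i,j)$ term is zero unless $U_i\cong U_j^*$. Choose orthonormal bases in the remaining case so that $h_j$ is the complex conjugate of $h_i$, using two bases of the same space if $i=j$. Schur orthogonality then bounds the absolute value of the mean by
$$\frac{\|x_{ij}\|\,\|x_{ji}\|}{d_j}\leq\frac{\|x_{ij}\|^2+\|x_{ji}\|^2}{2d_j},$$
where the norms are Hilbert--Schmidt norms. The total is thus at most
$$\sum_j\frac1{d_j}\sum_{i:\,U_i\cong U_j^*}\|x_{ij}\|^2 .$$
Since $x$ is unitary, $\sum_i\|x_{ij}\|^2=d_j$ for each $j$. Both assertions follow.
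\end{proof}

We return to the representation $V$ of $G_{3,6}$. By \eqref{eq:sum}, $\E\chi(g)=0$. For a root of unity $\lambda$, the number $\re(\lambda+\lambda^2)$ is $-1$ if $\lambda$ has order $3$, and is $0$ if $\lambda$ has order $2$ or $6$. Therefore
$$\E\nu=-\E\re\chi(g^2).$$

For a basis $x,y,z$, put $H=\langle y,z\rangle$. Let $m(H)$ be the number of irreducible summands of $V|_H$, counted with multiplicity. Each summand is a primitively free representation of $G_{2,6}$.

The distribution of a random basis $(x,y,z)$ is unchanged if we replace $(y,z)$ by a random basis of $H$. It is also unchanged if we replace $x$ by $xh$, with $h$ uniform in the finite image of $H$. Applying Lemma \ref{lem:six} to the first replacement and Lemma \ref{lem:schur} to the second, we find
$$\E\,m(H)\ \leq\ \E\nu\ =\ -\E\re\chi(g^2)\ \leq\ \E\,m(H).$$
So equality holds in both lemmas, for every basis.

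By Lemma \ref{lem:six}, every summand of $V|_H$ has dimension at least three and is not self-dual. In particular $\E\nu=\E\,m(H)\leq\frac13\dim V$. By Lemma \ref{lem:schur}, $x$ exchanges the isotypic components of $V|_H$ in pairs, so $x$ is conjugate to $-x$ in $\GL(V)$. Hence $x$ has no eigenvalue $\pm1$, and exactly half of its eigenvalues have order three. This holds for every primitive $x$, so $\E\nu=\frac12\dim V$. The contradiction completes the proof of Proposition \ref{prop:none}. \qed

\subsection{Virtually solvable quotients}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $G=G_{r,k}$. By Propositions \ref{prop:cohomology} and \ref{prop:none}, $H^1(G,V)=0$ for every finite representation $V$. If $N\subset G$ has finite index, Shapiro's lemma gives
$$H^1(N,\C)=H^1\big(G,\C[G/N]\big)=0 .$$
Since $N$ is finitely generated, its abelianization is finite. By induction, every term of the derived series of $N$ has finite index in $G$. So every virtually solvable quotient of $G$ is finite.
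\end{proof}

\begin{rem}\label{rem:eight}
Malestein and Putman \cite[\S2]{MP} construct a non-zero primitively free representation $V$ of $G_{r,k}$ whenever $k=p^{e+1}$ with $p$ prime and $p^e>(p-1)(r-1)$. Every cocycle $c:F_r\to V$ satisfies $c(g^k)=N_gc(g)=0$ for primitive $g$. Thus $H^1(G_{r,k},V)=H^1(F_r,V)\neq0$, and $G_{r,k}$ has an infinite virtually abelian quotient. In ranks three and four, the least exponent with an infinite virtually solvable quotient is therefore exactly $8$. In rank two it is $4$.
\end{rem}

\appendix
\section{Relation to square-tiled surfaces}\label{appendix}

Let $U_k$ be the cover of the punctured square torus corresponding to $P_{2,k}$. This is the universal $k$-periodic square-tiled surface of \cite[Appendix A]{BH}, and its deck group is $G_{2,k}$. Bou-Rabee and Hooper show that the straight-line flow on $U_4$ is ergodic in a dense set of directions. They note that virtual nilpotence of $G_{2,k}$ would give the same conclusion for $U_k$. That conclusion fails for every larger $k$.

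\begin{cor}
For $k\geq5$, the straight-line flow on $U_k$ is not ergodic with respect to area in any direction.
\end{cor}

\begin{proof}
This is an instance of Zimmer's amenability obstruction \cite{Zi}, and we recall the argument. Label the squares of $U_k$ by $G=G_{2,k}$, so that each $f\in\ell^\infty(G)$ defines a function $\tilde f\in L^\infty(U_k)$. Let $\varphi_t$ be the flow, and let $M$ be a translation invariant mean on the bounded functions on $\R$. Define $Af\in L^\infty(U_k)$ by
$$\int (Af)\,u=M\Big(t\mapsto\int(\tilde f\circ\varphi_t)\,u\Big)\quad\text{for all } u\in L^1(U_k).$$
The function $Af$ is invariant under the flow. The operator $A$ is positive, sends $1$ to $1$, and commutes with the deck group.

If the flow were ergodic, each $Af$ would be constant, and $A$ would be an invariant mean on $G$. But $G$ is large by Theorem \ref{thm:large}, so it is not amenable.
\end{proof}

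\begin{thebibliography}{CSW25}

\bibitem[AG26]{AG} N. Avni and T. Gelander, \emph{Cosets with constant characteristic polynomial}, arXiv:2609.27204.

\bibitem[Bau61]{Ba} G. Baumslag, \emph{Wreath products and finitely presented groups}, Math. Z. \textbf{75} (1961), 22--28.

\bibitem[BH20]{BH} K. Bou-Rabee and W. P. Hooper, \emph{The extrinsic primitive torsion problem}, Algebr. Geom. Topol. \textbf{20} (2020), 3329--3376; arXiv:1708.02093.

\bibitem[BPS24]{BPS} M. Boggi, A. Putman and N. Salter, \emph{Generating the homology of covers of surfaces}, Bull. Lond. Math. Soc. \textbf{56} (2024); arXiv:2305.13109.

\bibitem[CSW25]{CSW} R. Coulon, A. Sisto and H. Wilton, \emph{Power quotients of surface groups and mapping class groups}, arXiv:2507.13701.

\bibitem[Der11]{De} M. Deraux, \emph{Forgetful maps between Deligne--Mostow ball quotients}, Geom. Dedicata \textbf{150} (2011), 377--389.

\bibitem[Dlu26]{Dl} E. Dlugie, \emph{Braid groups and Burnside groups}, arXiv:2607.13316.

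\bibitem[FH16]{FH} B. Farb and S. Hensel, \emph{Finite covers of graphs, their primitive homology, and representation theory}, New York J. Math. \textbf{22} (2016); arXiv:1610.08819.

\bibitem[Gro74]{Gr} E. K. Grossman, \emph{On the residual finiteness of certain mapping class groups}, J. London Math. Soc. (2) \textbf{9} (1974), 160--164.

\bibitem[Hal54]{Ha} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem[KS16]{KS} T. Koberda and R. Santharoubane, \emph{Quotients of surface groups and homology of finite covers via quantum representations}, Invent. Math. \textbf{206} (2016), 269--292.

\bibitem[Liv81]{Li} R. Livn\'e, \emph{On certain covers of the universal elliptic curve}, Ph.D. thesis, Harvard University, 1981.

\bibitem[LS77]{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

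\bibitem[MP19]{MP} J. Malestein and A. Putman, \emph{Simple closed curves, finite covers of surfaces, and power subgroups of $\mathrm{Out}(F_n)$}, Duke Math. J. \textbf{168} (2019); arXiv:1708.06486.

\bibitem[Zim78]{Zi} R. J. Zimmer, \emph{Amenable ergodic group actions and an application to Poisson boundaries of random walks}, J. Funct. Anal. \textbf{27} (1978), 350--372.

\end{thebibliography}

\end{document}
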